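\documentclass[10pt,reqno,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Mean Value Formulas for Monge-Amp\`ere without Test Functions}
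\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanc, Charro, Manfredi, and Rossi proved that convex $C^2$ solutions of $\det D^2u=f$ satisfy an asymptotic mean value formula with an infimum of averages over ellipsoids, and that nonsmooth solutions satisfy it in the viscosity sense. We study the formula for the nonsmooth solution itself. If $f$ is continuous and positive, the local version of the formula holds exactly at the points of strict convexity, and so everywhere in the plane. If $f\ge0$ is only locally integrable, the Aleksandrov solutions are exactly the continuous functions for which the formula holds in $L^n_{\loc}$. In both results we find the sharp condition on the eccentricity that the ellipsoids must be allowed to have. Finally, fixing the diameter of the ellipsoids instead of their volume gives a formula that holds at every point for every viscosity solution, with a remainder bounded independently of the solution.
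\end{abstract}

\maketitle

\section{Introduction}

Harmonic functions can be recognized from their averages over small balls. By the theorem of Blaschke and Privaloff, a continuous function $u$ is harmonic if and only if
\[
u(x)=\dashint_{B_\eps(x)}u(y)\,dy+o(\eps^2)\qquad\text{as }\eps\to0
\]
at every point $x$. This statement involves only the values of $u$.

Nonlinear versions are usually weaker. Manfredi, Parviainen, and Rossi \cite{MPR} characterized $p$-harmonic functions by an asymptotic mean value formula in the viscosity sense, so that the expansion is checked on smooth functions touching $u$ and not on $u$. In the plane the formula holds for $u$ itself when $1<p<\infty$, by the work of Lindqvist and Manfredi \cite{LM} and of Arroyo and Llorente \cite{AL}. In higher dimensions Arroyo, Calder, and Parviainen \cite{ACP} recently found counterexamples for $p>2$ close to $2$.

We are concerned with the same question for the Monge-Amp\`ere equation
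\begin{equation}\label{MA}
\det D^2u=f\qquad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^n$ is open and convex, $n\geq2$, and $f\geq0$. Throughout the paper $\phi$ is a positive function with
\begin{equation}\label{phi}
\phi(\eps)\to\infty\qquad\text{and}\qquad\eps\,\phi(\eps)\to0\qquad\text{as }\eps\to0 .
\end{equation}
Blanc, Charro, Manfredi, and Rossi \cite{BCMR} introduced the local and nonlocal means
\[
M^\phi_\eps u(x)=\inf_{\substack{\det A=1\\ A\leq\phi(\eps)I}}\dashint_{B_\eps}u(x+Ay)\,dy,
\qquad
M^\Omega_\eps u(x)=\inf_{\substack{\det A=1\\ x+A\overline B_\eps\subset\Omega}}\dashint_{B_\eps}u(x+Ay)\,dy,
\]
where $A$ is symmetric and positive definite. For either mean, they proved that convex $C^2$ solutions of \eqref{MA} satisfy
\begin{equation}\label{MVF}
u(x)=M_\eps u(x)-\kappa\,f(x)^{1/n}\eps^2+o(\eps^2),\qquad \kappa=\frac{n}{2(n+2)} .
\end{equation}
For continuous $f$, they also proved that \eqref{MVF} in the viscosity sense characterizes viscosity solutions. Their examples show that \eqref{MVF} holds pointwise for some nonsmooth solutions and fails for others. The viscosity characterization was extended to large classes of equations in \cite{BCMR2}, see also \cite{dTRR}, and the introduction of \cite{BCMR2} asks when such formulas hold pointwise. As far as we know, for \eqref{MA} this was known only for $C^2$ solutions and in explicit examples.

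It is convenient to work with the quotients
\[
Q^\phi_\eps u=\frac{M^\phi_\eps u-u}{\kappa\eps^2},\qquad Q^\Omega_\eps u=\frac{M^\Omega_\eps u-u}{\kappa\eps^2},
\]
so that \eqref{MVF} reads $Q_\eps u(x)\to f(x)^{1/n}$. For a convex function $u$, let $\Sigma_u$ be the set of midpoints of nondegenerate segments on which $u$ is affine. Our first result removes the $C^2$ assumption from \cite[Theorems 1.1 and 1.3]{BCMR}.

\begin{theorem}\label{thm.point}
Let $f\in C(\Omega)$ be non-negative, let $u$ be a convex viscosity solution of \eqref{MA}, and let $x\in\Omega$.
\begin{enumerate}
\item[(a)] If $x\notin\Sigma_u$, then $Q^\Omega_\eps u(x)\to f(x)^{1/n}$ as $\eps\to0$.
\item[(b)] If $x\notin\Sigma_u$ and $f(x)>0$, then $Q^\phi_\eps u(x)\to f(x)^{1/n}$, provided that
\begin{equation}\label{phi.point}
\phi(\eps)\geq\eps^{-\alpha}\quad\text{for some }\alpha>0\text{ and all small }\eps .
\end{equation}
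\item[(c)] If $x\in\Sigma_u$ and $f(x)>0$, then $Q^\phi_\eps u(x)\to\infty$ for every $\phi$.
\end{enumerate}
Statement {\rm(b)} is false for every $\phi$ that does not satisfy \eqref{phi.point}.
\end{theorem}

This does not follow from regularity theory and a Taylor expansion, because solutions with continuous positive $f$ need not be $C^{1,1}$, even if they are strictly convex \cite{Wang}. Combining Theorem \ref{thm.point} with Mooney's bound on the size of $\Sigma_u$ gives the following.

\begin{corollary}\label{cor}
Let $f\in C(\Omega)$ be positive and assume \eqref{phi.point}. Every convex viscosity solution of \eqref{MA} satisfies \eqref{MVF}, for both means, outside a set of $\mathcal H^{n-1}$ measure zero. If $n=2$, then, for either mean, a convex function is a viscosity solution if and only if it satisfies \eqref{MVF} at every point.
\end{corollary}

For $n\geq3$ the dimension $n-1$ cannot be lowered, even when $f\equiv1$. So \eqref{MVF} at every point is too much to ask of a solution. On the other hand, \eqref{MVF} almost everywhere is too little, since it ignores the singular part of the Monge-Amp\`ere measure. Our second result identifies a sense in which \eqref{MVF} is equivalent to the equation in every dimension. It needs no test functions, no continuity or positivity of $f$, and no a priori convexity of $u$.

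\begin{theorem}\label{thm.Ln}
Let $Q_\eps$ be either $Q^\Omega_\eps$, or $Q^\phi_\eps$ with
\begin{equation}\label{phi.Ln}
\eps^{\frac{n-1}{2n-1}}\,\phi(\eps)\to\infty\qquad\text{as }\eps\to0 .
\end{equation}
Let $f\in L^1_{\loc}(\Omega)$ be non-negative. A function $u\in C(\Omega)$ is a convex Aleksandrov solution of \eqref{MA} if and only if
\[
Q_\eps u\to f^{1/n}\qquad\text{in }L^n_{\loc}(\Omega).
\]
The statement is false, already for $f=0$, for every $\phi$ that does not satisfy \eqref{phi.Ln}.
\end{theorem}

When $f$ is continuous, Aleksandrov and viscosity solutions coincide, so this applies to all the solutions considered in \cite{BCMR}. We deduce it from a result on arbitrary convex functions, which says that the error in the mean value formula measures the singular part $\mu^s_u$ of the Monge-Amp\`ere measure. Here $D^2u$ is the almost everywhere defined Hessian.

\begin{theorem}\label{thm.convex}
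Let $u$ be convex in $\Omega$ and let $Q_\eps$ be as in Theorem \ref{thm.Ln}. Then $Q_\eps u\to(\det D^2u)^{1/n}$ almost everywhere and in $L^p_{\loc}(\Omega)$ for $1\le p<n$. Moreover, for every open $U\Subset\Omega$,
\begin{equation}\label{defect}
c\,\mu_u^s(U)\leq\liminf_{\eps\to0}\int_U\big|Q_\eps u-(\det D^2u)^{1/n}\big|^n
\leq\limsup_{\eps\to0}\int_U\big|Q_\eps u-(\det D^2u)^{1/n}\big|^n\leq C\,\mu^s_u(\overline U),
\end{equation}
where $c,C>0$ depend only on $n$.
\end{theorem}

In particular, the exponent $n$ in Theorem \ref{thm.Ln} cannot be lowered.

\begin{remark}
Theorem \ref{thm.point} uses Caffarelli's centered sections \cite{Caf92} and his method of comparison with a solution of $\det D^2w=1$ \cite{Caf90a}. Theorem \ref{thm.convex} uses no regularity theory. It rests on the observation that $M_\eps^\phi$ preserves convexity, and on counting pairs of points and slopes in two ways. The pairing of a cap of a convex body with a polar cap is an idea from polytope approximation, see \cite{AAFM}. A related asymptotic problem, for floating functions, is studied in \cite{LSW}; there the limit is an affine surface area.
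\end{remark}

\begin{remark}
Theorem \ref{thm.point} makes no claim at points of $\Sigma_u$ where $f=0$, and both behaviors occur there. For $u=|x_1|$ in the unit disc, \eqref{MVF} holds where $x_1\neq0$ and fails at the origin \cite[Example 4.5]{BCMR}. We also leave undecided the local formula at the other zeros of $f$, and the nonlocal formula on $\Sigma_u$ for nonconstant $f$. There is no conflict between (a) and \cite[Example 4.6]{BCMR}, where the right-hand side is unbounded near the point considered.
\end{remark}

The sharpness statements are proved by examples. Example \ref{ex.pogorelov} treats singular solutions with $f\equiv1$, and Examples \ref{ex.phi.point} and \ref{ex.phi.Ln} show that \eqref{phi.point} and \eqref{phi.Ln} are necessary. Example \ref{ex.dirac} shows that Theorem \ref{thm.Ln} does not extend to measure data by asking for weak convergence of $(Q_\eps u)^n$.

Our last result shows that the exceptional set disappears if the ellipsoids are normalized by their diameter. Let $\|A\|$ be the operator norm and set
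\[
\mathcal R_\eps u(x)=\inf_{\substack{A\geq0\\ \|A\|=1}}\bigg\{\dashint_{B_\eps}u(x+Ay)\,dy-\kappa\,(\det A)^{2/n}f(x)^{1/n}\eps^2\bigg\}-u(x).
\]
This corresponds to writing \eqref{MA} as a Bellman equation with bounded coefficients, a device due to Krylov \cite{Krylov} and developed for viscosity solutions by Feng and Jensen \cite{FJ}. What is new here is that the formula holds for $u$ itself at every point, including the singular ones.

\begin{theorem}\label{thm.every}
Let $u,f\in C(\Omega)$ with $f\geq0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $u$ is a convex viscosity solution of \eqref{MA};
\item[(ii)] $\mathcal R_\eps u(x)=o(\eps^2)$ for every $x\in\Omega$;
\item[(iii)] $\mathcal R_\eps u=o(\eps^2)$ locally uniformly in $\Omega$.
\end{enumerate}
In that case there is $C=C(n)$ such that, whenever $\sigma\geq C$ and $\overline B_{2n\sigma\eps}(x)\subset\Omega$,
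\begin{equation}\label{universal}
|\mathcal R_\eps u(x)|\leq C\eps^2\Big(\sigma^{-2}f(x)^{1/n}+\sigma^2\osc_{B_{n\sigma\eps}(x)}f^{1/n}\Big).
\end{equation}
\end{theorem}

The right-hand side of \eqref{universal} does not depend on $u$. For instance, every convex solution of $\det D^2u=1$ in $B_1$ satisfies $|\mathcal R_\eps u(0)|\leq C\eps^4$ for $\eps\leq c$, with dimensional constants.

\medskip

Section \ref{sec.prelim} contains the notation and the known results that we use. Theorems \ref{thm.point}, \ref{thm.Ln}, and \ref{thm.convex} are proved in Section \ref{sec.proofs}, apart from the sharpness statements, which are in Section \ref{sec.examples}. Section \ref{sec.every} contains the proof of Theorem \ref{thm.every}.

\section{Notation and preliminaries}\label{sec.prelim}

We write $B_r=B_r(0)$ for open balls. The letters $c,C$ denote positive constants that depend only on $n$, unless we say otherwise.

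A convex function $u$ is a \emph{viscosity solution} of \eqref{MA} if $\det D^2P\geq f(x)$ for every convex paraboloid $P$ that touches $u$ from above near $x$, and $\det D^2P\leq f(x)$ for every one that touches from below. The \emph{Monge-Amp\`ere measure} of $u$ is $\mu_u(F)=|\partial u(F)|$, and $u$ is an \emph{Aleksandrov solution} if $\mu_u=f\,dx$.

We use the following standard facts, see \cite{Figalli,Gutierrez}. The slopes that belong to $\partial u$ at two different points form a null set. The measure $\mu_u$ is weakly continuous under locally uniform convergence of $u$, it does not decrease when a convex function is added to $u$, and it obeys the comparison principle. A convex function has a second order Taylor expansion at almost every point. Blowing up at such points and using weak continuity, one gets
\[
\mu_u=\det D^2u\,dx+\mu_u^s,\qquad\text{with $\mu_u^s$ singular.}
\]
By John's lemma, a bounded open convex set $S$ contains an ellipsoid whose dilate by $n$ about its center contains $S$. If $S=-S$, the ellipsoid can be centered at $0$ and the factor $\sqrt n$ suffices. If $S$ has barycenter $0$, then $-S\subset nS$.

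We also need three deeper results.

\begin{theorem}\label{thm.known}
\begin{enumerate}
\item[(i)] {\rm(Pogorelov, Cheng--Yau; see \cite{Figalli,Gutierrez}.)} Let $S$ be open and convex with $B_{1/n}\subset S\subset B_{n^2}$. There is a unique convex $w\in C(\overline S)$ with $\mu_w=dx$ in $S$ and $w=0$ on $\partial S$. It is smooth in $S$, and $\|w\|_{C^4(B_{1/(2n)})}\leq C$.
\item[(ii)] {\rm(Caffarelli \cite{Caf90a,Caf90b}.)} Let $S$ be bounded, open and convex. Let $u\in C(\overline S)$ be convex, agree with an affine function on $\partial S$, and satisfy $\mu_u=f\,dx$ with $f\in C(\overline S)$ positive. Then $u$ is strictly convex in $S$ and $u\in W^{2,p}_{\loc}(S)$ for all $p<\infty$. Hence $u\in C^{1,\beta}_{\loc}(S)$ for all $\beta<1$.
\item[(iii)] {\rm(Mooney \cite{Mooney}.)} Let $\mu_u\geq dx$ in a ball. The set of points $x$ at which no supporting plane touches the graph of $u$ only at $x$ has $\mathcal H^{n-1}$ measure zero. For $n\geq3$, there are solutions of $\det D^2u=1$ in a ball for which this set has Hausdorff dimension arbitrarily close to $n-1$.
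\end{enumerate}
\end{theorem}

The next lemma is known. We give the argument because it is often stated only for $f>0$.

\begin{lemma}\label{lem.equiv}
If $f\in C(\Omega)$ and $f\geq0$, viscosity and Aleksandrov solutions of \eqref{MA} coincide.
\end{lemma}

\begin{proof}
Aleksandrov solutions are viscosity solutions by \cite[Proposition 1.3.4]{Gutierrez}. Let $u$ be a viscosity solution, $B\Subset\Omega$ a ball, and $\delta>0$. The Dirichlet problem in $B$ with smooth data and smooth positive right-hand side has a smooth convex solution \cite{CNS}. So there is a convex $v_\delta\in C^\infty(\overline B)$ with $|v_\delta-u|\leq\delta$ on $\partial B$ and
\[
f^{1/n}<(\det D^2v_\delta)^{1/n}<f^{1/n}+\delta\quad\text{in }B.
\]
By the definition of viscosity solution, $v_\delta-u$ has no interior maximum. The same is true of $u+\frac\delta2|x|^2-v_\delta$, because $\det(H+\delta I)^{1/n}\geq(\det H)^{1/n}+\delta$ for $H\geq0$. Hence $v_\delta\to u$ uniformly in $B$, and $\mu_u=f\,dx$ by weak continuity.
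\end{proof}

From now on we absorb $\eps$ into the matrix. If the ellipsoid $E(x,A)=x+A\overline B_1$ lies in $\Omega$, we put
\[
d_u(x,A)=\dashint_{B_1}u(x+Ay)\,dy-u(x)=\frac12\dashint_{B_1}\big(u(x+Ay)+u(x-Ay)-2u(x)\big)\,dy .
\]
This does not change if $A$ is replaced by $(AA^t)^{1/2}$, or if an affine function is added to $u$. We call a symmetric matrix $A>0$ \emph{admissible} if $\det A=\eps^n$ and $\|A\|\leq\eps\phi(\eps)$. Then $\kappa\eps^2Q^\phi_\eps u(x)$ is the infimum of $d_u(x,A)$ over admissible $A$. Similarly, $\kappa\eps^2Q^\Omega_\eps u(x)$ is the infimum over $A>0$ with $\det A=\eps^n$ and $E(x,A)\subset\Omega$. Both quotients are upper semicontinuous in $x$.

If $u$ is convex, then $A\mapsto d_u(x,A)$ is convex and non-negative and vanishes at $A=0$. Therefore
\begin{equation}\label{monotone}
d_u(x,tA)\leq d_u(x,A)\quad\text{for }0\leq t\leq1,
\end{equation}
and $0\leq Q^\Omega_\eps u\leq Q^\phi_\eps u$ on any compact subset of $\Omega$ once $\eps$ is small. For a paraboloid $P$ with Hessian $H\geq0$ we have, as in \cite[Section 2]{BCMR},
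\begin{equation}\label{parab}
d_P(x,A)=\frac{\tr(A^tHA)}{2(n+2)},\qquad \inf_{\det A=1}\tr(A^tHA)=n(\det H)^{1/n}.
\end{equation}

One half of the mean value formula holds with no remainder.

\begin{lemma}\label{lem.lower}
Let $u$ be a viscosity solution of \eqref{MA}, let $A\geq0$, and suppose that $f\geq\lambda\geq0$ on $E(x,A)\subset\Omega$. Then
\[
d_u(x,A)\geq\kappa\,\lambda^{1/n}(\det A)^{2/n}.
\]
\end{lemma}

\begin{proof}
We may assume $A>0$. Put $v(y)=u(x+Ay)$ and $a=\lambda^{1/n}(\det A)^{2/n}$. A paraboloid $P$ touching $v$ from above in $B_1$ is convex and has $\det D^2P\geq a^n$, so $\Delta P\geq na$. Hence $v-\frac a2|y|^2$ is subharmonic in $B_1$. The mean of $\frac12|y|^2$ over $B_1$ is $\kappa$, and the claim follows.
\end{proof}

The last lemma of this section is a variant of the arguments in \cite[Section 3]{BCMR}.

\begin{lemma}\label{lem.touch}
Let $u$ be convex in $\Omega$ and let $x\in\Omega$.
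\begin{enumerate}
\item[(i)] If $x\notin\Sigma_u$ and $\overline B_r(x)\subset\Omega$, then for small $\eps$ the infimum defining $Q^\Omega_\eps u(x)$ can be restricted to $\|A\|\leq r$.
\item[(ii)] If a convex paraboloid $P$ touches $u$ from below at $x$, then $\liminf_{\eps\to0} Q^\Omega_\eps u(x)\geq(\det D^2P)^{1/n}$. If it touches from above, then $\limsup_{\eps\to0} Q^\phi_\eps u(x)\leq(\det D^2P)^{1/n}$.
\end{enumerate}
In particular, both quotients converge to $(\det D^2u)^{1/n}$ wherever $u$ has a second order Taylor expansion.
\end{lemma}

\begin{proof}
If $x\notin\Sigma_u$, then $d_u(x,\cdot)$ has a positive minimum on the compact set $\{A\geq0:\|A\|=r\}$. By \eqref{monotone}, this minimum is a lower bound for $d_u(x,A)$ whenever $\|A\|\geq r$. Since $d_u(x,\eps I)\to0$, (i) follows.

Let $P$ touch from below. We may assume $D^2P>0$, and then $x\notin\Sigma_u$. By (i), only ellipsoids on which $P\leq u$ matter. For these, $d_u\geq d_P$, and we apply \eqref{parab}. Now let $P$ touch from above, and fix $A>0$ with $\det A=1$. For small $\eps$ the matrix $\eps A$ is admissible and $d_u(x,\eps A)\leq d_P(x,\eps A)$. We let $\eps\to0$ and take the infimum over $A$.
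\end{proof}

\section{Proof of the main results: Theorems \ref{thm.point}, \ref{thm.Ln}, and \ref{thm.convex}}\label{sec.proofs}

We begin with the pointwise result. Let $u$ be convex, fix a ball $\overline B_R(x)\subset\Omega$, and for $h>0$ define
\[
K_h=\big\{z\in B_R:\ u(x+z)+u(x-z)-2u(x)<2h\big\},\qquad r_h=\sup_{z\in K_h}|z| .
\]
The sets $K_h$ are open, convex and symmetric, and $K_h\subset K_{h'}\subset(h'/h)K_h$ for $h<h'$. So $|K_h|$ and $r_h$ are continuous and nondecreasing in $h$, and $r_h=R$ for large $h$. Let $r_0=\lim_{h\to0}r_h$. By compactness, $u$ is affine on a segment $[x-r_0\xi,x+r_0\xi]$ with $|\xi|=1$. In particular, $r_0=0$ if $x\notin\Sigma_u$.

We first compare $K_h$ with a centered section in the sense of \cite{Caf92}.

\begin{lemma}\label{lem.section}
If $r_h\leq R/(2n)$, there are an open convex set $S$ and an affine function $\ell$ such that
\[
\tfrac1nK_h\subset S-x\subset nK_h\qquad\text{and}\qquad u=\ell\ \text{ on }\partial S .
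\]
\end{lemma}

\begin{proof}
Let $\ell_p(y)=u(x)+h+p\cdot(y-x)$. The integral $\int_{B_R(x)}(\ell_p-u)_+$ tends to infinity with $|p|$, so it has a minimum at some $p$. Put $\ell=\ell_p$ and $S=\{y\in B_R(x):u(y)<\ell(y)\}$. The set $\{u=\ell\}$ is null, because $u-\ell$ is convex and negative at $x$. So we may differentiate in $p$, which gives $\int_S(y-x)\,dy=0$. Hence $x-S\subset n(S-x)$, and
\[
\tfrac1n(S-x)\subset(S-x)\cap(x-S)\subset K_h .
\]
Conversely, if $z\in K_h$, then $(u-\ell)(x+z)+(u-\ell)(x-z)<0$. One of the points $x\pm z$ therefore lies in $S$, and $z\in n(S-x)$. Finally, $S\subset B_{R/2}(x)$, so $u=\ell$ on $\partial S$.
\end{proof}

The next lemma produces an almost optimal ellipsoid, with constants that do not depend on the shape of $K_h$. We write $\omega(r)=\osc_{B_r(x)}f^{1/n}$.

\begin{lemma}\label{lem.key}
Let $u$ be a viscosity solution of \eqref{MA} with $f\geq0$ continuous, and let $r_h\leq R/(2n)$. There is a symmetric $A>0$ with $AB_1\subset K_h\subset C_0AB_1$, where $C_0=C_0(n)$, such that for all $0<\tau\leq1$,
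\[
d_u(x,\tau A)\leq\kappa\,\big(\det(\tau A)\big)^{2/n}\Big(f(x)^{1/n}(1+C\tau^2)+C\tau^{-2}\,\omega(nr_h)\Big).
\]
\end{lemma}

\begin{proof}
Take $S$ and $\ell$ from Lemma \ref{lem.section}, and a symmetric $T>0$ with $B_1\subset T^{-1}K_h\subset B_{\sqrt n}$. Then $S'=T^{-1}(S-x)$ satisfies $B_{1/n}\subset S'\subset B_{n^2}$. The function
\[
v(y)=(\det T)^{-2/n}(u-\ell)(x+Ty)
\]
solves $\det D^2v=f(x+Ty)$ in $S'$ and vanishes on $\partial S'$. Let $w$ be the solution in $S'$ given by Theorem \ref{thm.known}(i), and let $\lambda$ and $\Lambda$ be the infimum and supremum of $f$ on $S$. By Lemma \ref{lem.equiv} and the comparison principle,
\begin{equation}\label{compare}
\Lambda^{1/n}w\leq v\leq\lambda^{1/n}w\quad\text{in }S'.
\end{equation}

Since $D^2w(0)\leq CI$ and $\det D^2w(0)=1$, we also have $D^2w(0)\geq cI$. Put $N=c_0D^2w(0)^{-1/2}$, with $c_0=c_0(n)$ so small that $NB_1\subset B_{1/(2n)}$. Then $NB_1\supset B_c$ and $\det N=c_0^n$. In the Taylor expansion of $w$ the odd terms have mean zero, so
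\[
d_w(0,\tau N)\leq\kappa c_0^2\tau^2+C\tau^4 .
\]
We use the upper bound in \eqref{compare} for the mean of $v$ and the lower bound for $v(0)$. This gives
\[
d_v(0,\tau N)\leq\lambda^{1/n}d_w(0,\tau N)+(\Lambda^{1/n}-\lambda^{1/n})|w(0)|
\leq f(x)^{1/n}(\kappa c_0^2\tau^2+C\tau^4)+C\omega(nr_h).
\]
Let $A$ be the positive symmetric matrix with $AB_1=TNB_1$. Then $AB_1\subset K_h\subset C_0AB_1$. To finish, note that $d_u(x,\tau A)=(\det T)^{2/n}d_v(0,\tau N)$ and $(\det(\tau A))^{2/n}=c_0^2\tau^2(\det T)^{2/n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.point}]
(a) Lemmas \ref{lem.touch}(i) and \ref{lem.lower} give $\liminf Q^\Omega_\eps u(x)\geq\inf_{B_r(x)}f^{1/n}$ for every small $r$. Hence $\liminf Q^\Omega_\eps u(x)\geq f(x)^{1/n}$.

For the upper bound, fix $\sigma\geq C_0$. Since $r_0=0$, for small $\eps$ we can choose $h=h(\eps)$ with $|K_h|=\sigma^n|B_\eps|$. Then $h\to0$ and $r_h\to0$ as $\eps\to0$. The matrix $A$ of Lemma \ref{lem.key} satisfies $\sigma\eps/C_0\leq(\det A)^{1/n}\leq\sigma\eps$. So $\tau=\eps(\det A)^{-1/n}$ lies in $[1/\sigma,C_0/\sigma]$. The matrix $A_\eps=\tau A$ has $\det A_\eps=\eps^n$, $A_\eps B_1\subset K_h$, and
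\begin{equation}\label{competitor}
\frac{d_u(x,A_\eps)}{\kappa\eps^2}\leq f(x)^{1/n}(1+C\sigma^{-2})+C\sigma^2\omega(nr_h).
\end{equation}
We let $\eps\to0$ and then $\sigma\to\infty$.

(b) Since $Q^\Omega_\eps u\le Q^\phi_\eps u$, it is enough to show that, for fixed $\sigma$, the matrix $A_\eps$ in \eqref{competitor} is admissible for small $\eps$. In this step constants may depend on $u$, $x$, $\sigma$ and $\beta$. Choose $R$ so that $f\geq\lambda>0$ on $\overline B_R(x)$. By Lemma \ref{lem.section}, applied with one small value of $h$, and Theorem \ref{thm.known}(ii), $u$ is $C^{1,\beta}$ near $x$ for every $\beta<1$. Thus
\[
u(x+z)+u(x-z)-2u(x)\leq C|z|^{1+\beta}\quad\text{for small }z.
\]
Since $A_\eps B_1\subset K_h$, Lemma \ref{lem.lower} gives $h\geq d_u(x,A_\eps)\geq\kappa\lambda^{1/n}\eps^2$. Therefore $K_h$ contains the ball $B_r$ with $r=c\eps^{2/(1+\beta)}$. By convexity, $r_h\,r^{n-1}\leq C|K_h|\leq C\eps^n$, and so
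\[
\|A_\eps\|\leq r_h\leq C\eps^{\,n-\frac{2(n-1)}{1+\beta}} .
\]
The exponent tends to $1$ as $\beta\to1$. Choosing $\beta$ so that it exceeds $1-\alpha$, we get $\|A_\eps\|\leq\eps^{1-\alpha}\leq\eps\phi(\eps)$ for small $\eps$.

(c) Let $u$ be affine on $[x-s\xi,x+s\xi]$, where $|\xi|=1$ and $s>0$ is so small that $f\geq\lambda>0$ on $\overline B_s(x)\subset\Omega$. Suppose that $\rho=\eps\phi(\eps)\leq s$, and let $A$ be admissible. The matrix $A'=\frac12(A+s\,\xi\otimes\xi)$ has $\|A'\|\leq s$ and
\[
\det A'=2^{-n}\eps^n\big(1+s\,\xi\cdot A^{-1}\xi\big)\geq2^{-n}\eps^ns/\rho .
\]
As $d_u(x,s\,\xi\otimes\xi)=0$, convexity of $d_u(x,\cdot)$ and Lemma \ref{lem.lower} give
\[
d_u(x,A)\geq2\,d_u(x,A')\geq\tfrac12\kappa\lambda^{1/n}\eps^2(s/\rho)^{2/n}.
\]
Hence $Q^\phi_\eps u(x)\geq\frac12\lambda^{1/n}(s/\rho)^{2/n}\to\infty$.

The last assertion of the theorem is Example \ref{ex.phi.point}.
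\end{proof}

\begin{remark}\label{rem.sigma}
If $f$ is continuous and positive, $\Sigma_u$ is the set described in Theorem \ref{thm.known}(iii). Indeed, a supporting plane at a point of $\Sigma_u$ touches the graph along a segment. Near any other point, $u$ is strictly convex by Lemma \ref{lem.section} and Theorem \ref{thm.known}(ii).
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
Theorem \ref{thm.known}(iii), applied to multiples of $u$ in small balls, gives $\mathcal H^{n-1}(\Sigma_u)=0$. If $\Sigma_u$ is not empty it contains a segment, so $\Sigma_u=\emptyset$ when $n=2$. Now apply Theorem \ref{thm.point}. Conversely, if \eqref{MVF} holds at every point for one of the means, then $\liminf Q^\Omega_\eps u\leq f^{1/n}\leq\limsup Q^\phi_\eps u$ everywhere. By Lemma \ref{lem.touch}(ii), $u$ is a viscosity solution.
\end{proof}

We turn to Theorem \ref{thm.convex}. In both of its inequalities we attach to each point $x$ a set of slopes, of measure comparable to $\eps^n(Q_\eps u(x))^n$, and apply Fubini's theorem. The lower bound is the simpler one.

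\begin{lemma}\label{lem.mass}
If $u$ is convex in $\Omega$ and $U\Subset\Omega$ is open, then
\[
\liminf_{\eps\to0}\int_U(Q^\Omega_\eps u)^n\,dx\geq c\,\mu_u(U).
\]
\end{lemma}

\begin{proof}
Let $h=M^\Omega_\eps u-u$, and consider the relatively closed set
\[
Z_\eps=\big\{(x,p)\in U\times\R^n:\ u(y)\geq u(x)-h(x)+p\cdot(y-x)\ \text{ for all }y\in\Omega\big\}.
\]
Fix $x\in U$ and a symmetric $A>0$ with $\det A=\eps^n$ and $E(x,A)\subset\Omega$. If $(x,p)$ and $(x,p')$ belong to $Z_\eps$, then
\[
d_u(x,A)+h(x)\geq\dashint_{B_1}\max\{p\cdot Ay,\,p'\cdot Ay\}\,dy=c\,|A(p-p')| .
\]
So the slice of $Z_\eps$ over $x$ has measure at most $C\eps^{-n}(d_u(x,A)+h(x))^n$. Taking the infimum over $A$ and integrating in $x$, we obtain
\begin{equation}\label{Z.upper}
|Z_\eps|\leq C\eps^n\int_U(Q^\Omega_\eps u)^n\,dx .
\end{equation}

Almost every $p\in\partial u(U)$ belongs to $\partial u(y_p)$ for exactly one $y_p\in\Omega$, and $y_p\in U$. For such $p$, the convex function $u_p(y)=u(y)-u(y_p)-p\cdot(y-y_p)$ is positive away from $y_p$. The sets $\{u_p<t\}$ shrink to $y_p$ as $t\to0$, and their measure is continuous in $t$. So for small $\eps$, depending on $p$, there is $t>0$ with
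\[
\{u_p<t\}\subset U\qquad\text{and}\qquad|\{u_p<t\}|=\tfrac12|B_\eps| .
\]
The mean of $u_p$ over any ellipsoid of volume $|B_\eps|$ is then at least $t/2$. If $u_p(x)<t/4$, it follows that $h(x)\geq t/2-u_p(x)>u_p(x)$, and this implies $(x,p)\in Z_\eps$. By convexity, $|\{u_p<t/4\}|\geq4^{-n}|\{u_p<t\}|=c\eps^n$. Fatou's lemma in $p$ now gives $\liminf\eps^{-n}|Z_\eps|\geq c\,|\partial u(U)|$, and we conclude by \eqref{Z.upper}.
\end{proof}

For the upper bound we add a small quadratic term to $u$, which prevents its sections from being too long. The size of this term is the source of condition \eqref{phi.Ln}. Let $u$ be convex and $L$-Lipschitz on $\R^n$, with $L>0$, and put
\begin{equation}\label{def.v}
\rho=\eps\phi(\eps),\qquad\delta=8nL\,\eps^{-1}\phi(\eps)^{-\frac{2n-1}{n-1}},\qquad v(y)=u(y)+\frac\delta2|y|^2 .
\end{equation}
Thus \eqref{phi.Ln} says exactly that $\delta\to0$. For $p\in\R^n$, let $y_p$ be the minimum point of $v(y)-p\cdot y$, and let $V_p$ be the closed sublevel set of this function that has measure $n^n|B_\eps|$. The point $y_p$ and the level defining $V_p$ depend continuously on $p$.

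\begin{lemma}\label{lem.slopes}
If $\phi(\eps)\geq2n$, then for every $x\in\R^n$,
\[
\big|\{p\in\R^n:\ x\in V_p,\ |y_p-x|\leq2n\rho\}\big|\geq c\,\eps^n\big(Q^\phi_\eps u(x)\big)^n .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the function $M^\phi_\eps v$ is convex.} By \eqref{monotone}, $M^\phi_\eps v(y)$ is the infimum of $\dashint_{B_1}v(y+Az)\,dz$ over the set of symmetric matrices with $0<A\leq\rho I$ and $\det A\geq\eps^n$. This set is convex, because $\det^{1/n}$ is concave on positive matrices. The integral is jointly convex in $(y,A)$, so the infimum is convex in $y$.

Let $\ell$ be an affine function supporting $M^\phi_\eps v$ at $x$, and put
\[
S=\{v<\ell\},\qquad h=\ell(x)-v(x)=\kappa\eps^2Q^\phi_\eps v(x).
\]
The set $S$ is bounded, open and convex. Since $v-u$ is strictly convex, $h>\kappa\eps^2Q^\phi_\eps u(x)\ge0$, and so $x\in S$. Moreover,
\begin{equation}\label{no.ellipsoid}
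\text{$S$ contains no set $y+AB_1$ with $A$ admissible,}
\end{equation}
because otherwise $M^\phi_\eps v(y)\leq\dashint_{B_1}v(y+Az)\,dz<\ell(y)$.

\emph{Step 2: the size of $S$.} Let $y_1+JB_1\subset S\subset y_1+nJB_1$, where $J$ is symmetric with eigenvalues $0<a_1\leq\dots\leq a_n$. We claim that $a_n\leq\rho$. Let $H=\max(\ell-v)$, attained at $y_0$. Then $\nabla\ell-\delta y_0\in\partial u(y_0)$, and $u$ is $L$-Lipschitz, so
\[
\frac\delta2|y-y_0|^2\leq v(y)-\ell(y)+H\leq2L|y-y_0|+\frac\delta2|y-y_0|^2 .
\]
Thus $S$ lies in the ball of radius $\sqrt{2H/\delta}$ about $y_0$, and contains the ball of radius $\min\{H/(4L),\sqrt{H/\delta}\}$. Put
\[
b=\frac{\delta\rho^2}{8nL}=\eps\,\phi(\eps)^{-\frac1{n-1}},\qquad\text{so that}\qquad b^{n-1}\rho=\eps^n\quad\text{and}\quad nb\leq\rho/2 .
\]
If $a_n>\rho$, then $H>\delta\rho^2/2$, and $S$ contains a ball of radius $\min\{nb,\rho/\sqrt2\}=nb$. This forces $a_1\geq b$. Then $S$ contains an ellipsoid with semiaxes $b,\dots,b,\rho$, contrary to \eqref{no.ellipsoid}. The claim is proved.

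Now $\det J<\eps^n$, since otherwise $tJ$ would be admissible for some $t\leq1$. Consequently
\begin{equation}\label{size.S}
|S|\leq n^n|B_\eps|\qquad\text{and}\qquad\diam S\leq2n\rho .
\end{equation}

\emph{Step 3: the slopes.} Let $p=\nabla\ell+q$ with $|Jq|<h/(2n)$. These slopes fill a set of measure $c\,h^n/\det J\geq c\,\eps^n(Q^\phi_\eps u(x))^n$. Since $\overline S-x\subset2nJ\overline B_1$, for $y\in\partial S$ we have
\[
v(y)-v(x)-p\cdot(y-x)=h-q\cdot(y-x)>0 .
\]
So the convex set $\{y:v(y)-p\cdot y\leq v(x)-p\cdot x\}$, which contains $x$ and $y_p$, does not meet $\partial S$. It therefore lies in $S$. By \eqref{size.S}, it is contained in $V_p$, and $|y_p-x|\leq2n\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.convex}]
Write $g=\det D^2u\in L^1_{\loc}(\Omega)$. By Lemma \ref{lem.touch}, $Q_\eps u\to g^{1/n}$ almost everywhere.

\emph{The lower bound.} Let $N\subset U$ be a compact set of Lebesgue measure zero, and let $U'$ be open with $N\subset U'\subset U$. By Lemma \ref{lem.mass} and $Q_\eps u\geq Q^\Omega_\eps u$,
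\[
\liminf_{\eps\to0}\|Q_\eps u-g^{1/n}\|_{L^n(U)}\geq\big(c\,\mu_u(N)\big)^{1/n}-\Big(\int_{U'}g\Big)^{1/n}.
\]
We shrink $U'$ to $N$ and take the supremum over $N$. This gives the first inequality in \eqref{defect}.

\emph{The upper bound.} By dominated convergence, $\int_U(g^{1/n}-Q_\eps u)_+^n\to0$. It remains to prove that
\begin{equation}\label{goal}
\limsup_{\eps\to0}\int_U\big(Q^\phi_\eps u-g^{1/n}\big)_+^n\leq C\mu^s_u(\overline U)
\end{equation}
under \eqref{phi.Ln}. This also covers $Q^\Omega_\eps u$, which is at most $Q^\phi_\eps u$ with $\phi(\eps)=\eps^{-1/2}$.

Let $W\subset\Omega$ be a compact neighborhood of $\overline U$. Replace $u$ by the supremum of its supporting affine functions at the points of a slightly larger compact neighborhood. This does not change $u$ near $W$, so we may assume that $u$ is convex and Lipschitz on $\R^n$. We use the notation \eqref{def.v}, with $\eps$ so small that $\delta\leq1$.

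For an integer $k\geq1$, let $G_k$ be the set of $y\in W$ such that, for some $q\in\R^n$,
\begin{equation}\label{good}
k^{-1}|z|^2\leq u(y+z)-u(y)-q\cdot z\leq k|z|^2\qquad\text{for }|z|\leq1/k .
\end{equation}
The sets $G_k$ are compact and increasing, and their union contains almost every point of $W$ where $g>0$. Hence
\begin{equation}\label{Gk}
\lim_{k\to\infty}\mu_u(W\setminus G_k)\leq\mu^s_u(W).
\end{equation}

Fix $k$, let $(2kn+1)\eps<1/k$, and suppose that $y_p\in G_k$. Then $p=\nabla v(y_p)$, and
\[
k^{-1}|z|^2\leq v(y_p+z)-v(y_p)-p\cdot z\leq2k|z|^2\qquad\text{for }|z|\leq1/k .
\]
The sublevel set of $v(y)-p\cdot y$ at height $2k(n\eps)^2$ above its minimum contains $B_{n\eps}(y_p)$, and therefore contains $V_p$. It is contained in $B_{2kn\eps}(y_p)$, by the lower bound and convexity. For $x\in V_p$, subtracting the tangent plane of $u$ at $y_p$ and using \eqref{good}, we get $d_u(x,\eps I)\leq k(2kn+1)^2\eps^2$. That is,
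\begin{equation}\label{bounded}
y_p\in G_k\quad\Longrightarrow\quad Q^\phi_\eps u\leq\Lambda_k:=k(2kn+1)^2/\kappa\quad\text{on }V_p .
\end{equation}

Let $F_\eps=\{x\in U:Q^\phi_\eps u(x)>\Lambda_k\}$. Suppose that $x\in F_\eps$ and that $p$ is one of the slopes counted in Lemma \ref{lem.slopes}. For small $\eps$ we have $y_p\in W$, and $y_p\notin G_k$ by \eqref{bounded}. So $p\in\partial v(W\setminus G_k)$, and Fubini's theorem gives
\[
c\,\eps^n\int_{F_\eps}(Q^\phi_\eps u)^n\,dx\leq\int_{\partial v(W\setminus G_k)}|V_p|\,dp=n^n|B_\eps|\,\mu_v(W\setminus G_k).
\]
Since $\mu_v\geq\mu_u$, we have $\mu_v(W\setminus G_k)\leq\mu_v(W)-\mu_u(G_k)$. By \eqref{phi.Ln}, $v\to u$ locally uniformly, so $\limsup\mu_v(W)\leq\mu_u(W)$. Therefore
\[
\limsup_{\eps\to0}\int_{F_\eps}(Q^\phi_\eps u)^n\,dx\leq C\mu_u(W\setminus G_k),
\]
with $C$ independent of $k$. On $U\setminus F_\eps$ the integrand in \eqref{goal} is at most $\Lambda_k^n$, and it tends to zero almost everywhere. So the left-hand side of \eqref{goal} is at most $C\mu_u(W\setminus G_k)$. We let $k\to\infty$, use \eqref{Gk}, and shrink $W$ to $\overline U$. This proves \eqref{goal}.

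Finally, $Q_\eps u$ is bounded in $L^n_{\loc}$ as $\eps\to0$ and converges almost everywhere. It therefore converges in $L^p_{\loc}$ for $p<n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.Ln}]
If $u$ is convex and $\mu_u=f\,dx$, the convergence follows from \eqref{defect}. Conversely, suppose that $u$ is continuous and $Q_\eps u\to f^{1/n}$ in $L^n_{\loc}$. Fix $A>0$ with $\det A=1$ and a non-negative $\psi\in C^\infty_c(\Omega)$. For small $\eps$,
\[
\int u(x)\,\frac{d_\psi(x,\eps A)}{\eps^2}\,dx=\int\psi(x)\,\frac{d_u(x,\eps A)}{\eps^2}\,dx\geq\kappa\int\psi\,Q_\eps u\,dx .
\]
In the limit, $\int u\,\tr(A\,D^2\psi\,A)\geq0$. By homogeneity and continuity this holds for all $A\geq0$. Hence $D^2u\geq0$ in the sense of distributions, and $u$ is convex. Theorem \ref{thm.convex} now gives $\det D^2u=f$ almost everywhere and $\mu^s_u=0$. The last assertion of the theorem is Example \ref{ex.phi.Ln}.
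\end{proof}

\section{Examples}\label{sec.examples}

We first show that, in dimension $n\geq3$, neither version of \eqref{MVF} holds everywhere for all solutions of $\det D^2u=1$.

\begin{example}\label{ex.pogorelov}
Let $\Omega$ be bounded, let $f\equiv1$, and let $u$ be a solution of \eqref{MA}. Then $\liminf Q^\Omega_\eps u(x)>1$ at every $x\in\Sigma_u$. So \eqref{MVF} fails on all of $\Sigma_u$, for both means. By Theorem \ref{thm.known}(iii) and Remark \ref{rem.sigma}, when $n\geq3$ this set can have dimension arbitrarily close to $n-1$.
\end{example}

Otherwise there are $\eps_j\to0$ and $A_j>0$ with $\det A_j=\eps_j^n$, $E(x,A_j)\subset\Omega$, and $\limsup\eps_j^{-2}d_u(x,A_j)\leq\kappa$. Let $\ell$ support $u$ at $x$, and put $v_j(y)=\eps_j^{-2}(u-\ell)(x+A_jy)$. These are non-negative convex solutions of $\det D^2v_j=1$ in $B_1$ with bounded integrals. A subsequence converges locally uniformly to a solution $v$ with $v(0)=0$ and $\dashint_{B_1}v\leq\kappa$.

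As in Lemma \ref{lem.lower}, $v-\frac12|y|^2$ is subharmonic. Its mean over $B_1$ does not exceed its value at the center, so it is harmonic. Thus $v$ is smooth, with $\Delta v=n$ and $\det D^2v=1$, which forces $D^2v=I$. However, $u-\ell$ vanishes on a segment centered at $x$, and $\|A_j\|\leq\diam\Omega$. So each $v_j$ vanishes on a segment centered at $0$ whose length is bounded below. Then $v$ vanishes on a segment, a contradiction.

\medskip

In the next example, as in \cite{Wang}, the sections become more and more eccentric while the right-hand side stays continuous.

\begin{example}\label{ex.phi.point}
Suppose that $\phi$ does not satisfy \eqref{phi.point}. There is a convex solution $u$ of \eqref{MA} near the origin, with $f$ continuous and positive, such that $0\notin\Sigma_u$ and $\limsup Q^\phi_\eps u(0)=\infty$.
\end{example}

There is a sequence $t_k\to\infty$ with $b_k:=\log\phi(e^{-t_k})=o(t_k)$, and $b_k\to\infty$. After passing to a subsequence, choose a smooth decreasing function $\gamma>0$ on $[0,\infty)$ with $\gamma,\gamma'\to0$ at infinity and $\gamma(t_k)\geq2b_k/t_k$. Then $\Gamma(t)=\int_0^t\gamma$ satisfies $\Gamma(t_k)\geq2b_k$. Put
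\[
T_t=e^{-t}\operatorname{diag}\big(e^{\Gamma(t)},e^{-\Gamma(t)},1,\dots,1\big),\qquad\Omega=T_{t_0}B_1,
\]
with $t_0$ large. The diagonal entries decrease strictly to zero for $t\ge t_0$, so the surfaces $T_t\,\partial B_1$, $t>t_0$, foliate $\Omega\setminus\{0\}$. Define $u=\frac12e^{-2t}$ on $T_t\,\partial B_1$ and $u(0)=0$.

The function $u_t(y)=e^{2t}u(T_ty)$ equals $\frac12e^{-2s}$, where $s$ is determined by $|T_{t+s}^{-1}T_ty|=1$. As $t\to\infty$, the matrices $T_{t+s}^{-1}T_t$ converge to $e^sI$ in $C^2_{\loc}$ as functions of $s$. By the implicit function theorem, $u_t\to\frac12|y|^2$ in $C^2_{\loc}(\R^n\setminus\{0\})$. Since $u_t$ increases along rays, the convergence is also locally uniform in $\R^n$.

We have $\det(e^tT_t)=1$. Hence, if $t_0$ is large, $D^2u>0$ in $\Omega\setminus\{0\}$, and $f=\det D^2u$ tends to $1$ at the origin. Also $0<u(x)=o(|x|)$ as $x\to0$. So $u$ is convex, $0\notin\Sigma_u$, and $\mu_u$ has no atom at $0$. Thus $u$ solves \eqref{MA} with $f$ continuous and positive.

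Now let $t=t_k$ and $\eps=e^{-t}$, let $A$ be admissible, and put $N=T_t^{-1}A$. Then $\det N=1$, and the first row of $N$ has length
\[
e^{t-\Gamma(t)}|Ae_1|\leq e^{b_k-\Gamma(t_k)}\leq e^{-b_k}.
\]
By Hadamard's inequality, $\|N\|\geq e^{b_k/(n-1)}\to\infty$. For any fixed $R>0$, \eqref{monotone} and \eqref{parab} give
\[
\eps^{-2}d_u(0,A)=d_{u_t}(0,N)\geq d_{u_t}\big(0,RN/\|N\|\big)\geq\frac{R^2}{2(n+2)}-o(1)
\]
as $k\to\infty$, uniformly in $A$. Hence $Q^\phi_\eps u(0)\to\infty$ along this sequence.

\begin{example}\label{ex.phi.Ln}
Let $u(x)=|x'|$ in $\R^n$, where $x'=(x_1,\dots,x_{n-1})$. Then $\mu_u=0$, but for small $\eps$,
\[
\int_{B_1}(Q^\phi_\eps u)^n\,dx\geq c\Big(\eps^{\frac{n-1}{2n-1}}\phi(\eps)\Big)^{-\frac{2n-1}{n-1}} .
\]
So $Q^\phi_\eps u\to0$ in $L^n_{\loc}$ only if \eqref{phi.Ln} holds.
\end{example}

All subgradients of $u$ lie in a hyperplane, so $\mu_u=0$. If $A$ is admissible, Hadamard's inequality gives $\eps^n\leq\eps\phi(\eps)\prod_{i<n}|Ae_i|$. Hence $|Ae_i|\geq b:=\eps\phi(\eps)^{-1/(n-1)}$ for some $i<n$. By symmetry of the ball,
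\[
\dashint_{B_1}u(x+Ay)\,dy\geq\dashint_{B_1}|x_i+Ae_i\cdot y|\,dy\geq\dashint_{B_1}|Ae_i\cdot y|\,dy\geq c_1b,
\]
with $c_1=c_1(n)>0$. Thus $Q^\phi_\eps u\geq c\,b\,\eps^{-2}$ where $|x'|\leq c_1b/2$. The integral is therefore at least $c\,b^{2n-1}\eps^{-2n}$, as claimed.

\medskip

By Theorem \ref{thm.Ln}, the measures $(Q_\eps u)^n\,dx$ converge to $\mu_u$ when $\mu_u$ is absolutely continuous. This fails for singular measures.

\begin{example}\label{ex.dirac}
Let $\Omega=\R^2$ and $u(x)=|x_1|+|x_2|$. Then $\mu_u=4\delta_0$, while $(Q^\Omega_\eps u)^2\,dx$ converges weakly to $\theta\delta_0$ with $4<\theta<\infty$.
\end{example}

By homogeneity, $Q^\Omega_\eps u(x)=\eps^{-1}Q^\Omega_1u(x/\eps)$. So the convergence holds with $\theta=\int_{\R^2}(Q^\Omega_1u)^2$, which is finite by Theorem \ref{thm.convex}. For $0<s<1$, let
\[
p(s)=2\dashint_{B_1}\mathbf 1_{\{y_1>s\}}\,dy,\qquad a(s)=2\dashint_{B_1}y_1\mathbf 1_{\{y_1>s\}}\,dy=\frac4{3\pi}(1-s^2)^{3/2},\qquad b(s)=a(s)-s\,p(s).
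\]
Then $b(s)=2\dashint_{B_1}(y_1-s)_+\,dy$, so $\int_0^1b=\dashint_{B_1}(y_1)_+^2\,dy=1/8$. For $t,r\geq0$,
\[
\dashint_{B_1}|t+ry_1|\,dy\geq\dashint_{B_1}(t+ry_1)\operatorname{sgn}(y_1+s)\,dy=t-t\,p(s)+r\,a(s).
\]
Given $(s_1,s_2)\in(0,1)^2$, write $p_i,a_i,b_i$ for the values at $s_i$, and put $x=\big(s_1\sqrt{a_2/a_1},\,s_2\sqrt{a_1/a_2}\big)$. If $A>0$ and $\det A=1$, then $|Ae_1||Ae_2|\geq1$, and therefore
\[
d_u(x,A)\geq2\sqrt{a_1a_2}-x_1p_1-x_2p_2=\sqrt{a_1a_2}\,\Big(\frac{b_1}{a_1}+\frac{b_2}{a_2}\Big)\geq2\sqrt{b_1b_2}.
\]
Since $\kappa=1/4$, this means $(Q^\Omega_1u(x))^2\geq64\,b_1b_2$. The map $(s_1,s_2)\mapsto x$ is injective, because $x_1x_2=s_1s_2$, $x_1/x_2=(s_1/a_1)/(s_2/a_2)$, and $s/a(s)$ is increasing. Its Jacobian is $1+\frac32\sum_is_i^2/(1-s_i^2)>1$. Adding the contributions of the four quadrants, we get $\theta>4\cdot64\cdot(1/8)^2=4$.

\section{A mean value formula valid at every point}\label{sec.every}

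In the notation of Section \ref{sec.prelim},
\[
\mathcal R_\eps u(x)=\inf_{A\geq0,\ \|A\|=\eps}\Big\{d_u(x,A)-\kappa\,f(x)^{1/n}(\det A)^{2/n}\Big\}.
\]
Degenerate ellipsoids now compete in the infimum. They take care of the points of $\Sigma_u$, and Lemma \ref{lem.key} takes care of the others.

\begin{proof}[Proof of Theorem \ref{thm.every}]
Assume (i). We prove \eqref{universal} for $\sigma>C_0$, using the sets $K_h$ of Section \ref{sec.proofs} with $R=2n\sigma\eps$. If $\|A\|=\eps$, then $(\det A)^{2/n}\leq\eps^2$. So Lemma \ref{lem.lower} gives
\[
\mathcal R_\eps u(x)\geq-\kappa\eps^2\omega(\eps).
\]
For the upper bound there are two cases. If $r_0\geq\eps$, then $u$ is affine on a segment $[x-\eps\xi,x+\eps\xi]$ with $|\xi|=1$. The choice $A=\eps\,\xi\otimes\xi$ shows that $\mathcal R_\eps u(x)\leq0$.

If $r_0<\eps$, then by continuity there is $h>0$ with $r_h=\sigma\eps=R/(2n)$. The matrix $A$ of Lemma \ref{lem.key} satisfies $\sigma\eps/C_0\leq\|A\|\leq\sigma\eps$. So $\tau=\eps/\|A\|$ lies in $[1/\sigma,C_0/\sigma]$, and $\|\tau A\|=\eps$. The lemma gives
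\[
\mathcal R_\eps u(x)\leq d_u(x,\tau A)-\kappa f(x)^{1/n}\big(\det(\tau A)\big)^{2/n}\leq C\eps^2\big(\sigma^{-2}f(x)^{1/n}+\sigma^2\omega(n\sigma\eps)\big).
\]
This proves \eqref{universal}. Letting $\eps\to0$ and then $\sigma\to\infty$, we obtain (iii), because $f^{1/n}$ is uniformly continuous on compact sets. Clearly (iii) implies (ii).

Assume (ii). If $u$ is not convex, there are a segment in $\Omega$, an affine function $\ell$, and $\eta>0$ such that the restriction of $u-\ell+\eta|\cdot|^2$ to the segment has an interior maximum at some point $x$. Let $\xi$ be the unit direction of the segment. For small $\eps$,
\[
\mathcal R_\eps u(x)\leq d_u(x,\eps\,\xi\otimes\xi)\leq-\frac{\eta\,\eps^2}{n+2},
\]
contrary to (ii). So $u$ is convex.

Let $P$ be a convex paraboloid with Hessian $H$. By \eqref{parab},
\[
\mathcal R_\eps P(x)=\frac{\eps^2}{2(n+2)}\,m,\qquad m=\min_{A\geq0,\ \|A\|=1}\Big\{\tr(AHA)-n\,f(x)^{1/n}(\det A)^{2/n}\Big\}.
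\]
If $P$ touches $u$ from above at $x$, then $\mathcal R_\eps P(x)\geq\mathcal R_\eps u(x)$ for small $\eps$, so $m\geq0$. By homogeneity, $\tr(AHA)\geq nf(x)^{1/n}$ whenever $A>0$ and $\det A=1$. Thus $\det H\geq f(x)$, by \eqref{parab}.

If $P$ touches $u$ from below at $x$, then in the same way $m\leq0$. Suppose that $\det H>f(x)$. Then $H>0$, and the inequality $n(\det H)^{1/n}(\det A)^{2/n}\leq\tr(AHA)$ yields
\[
m\geq\Big(1-\big(f(x)/\det H\big)^{1/n}\Big)\lambda_{\min}(H)>0,
\]
a contradiction. Hence $\det H\leq f(x)$, and (i) holds.
\end{proof}

\end{document}
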